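\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sgn}{sgn}

\title[Real Coxeter toric varieties of all types]
{Cohomology of the real Coxeter toric varieties of all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a uniform formula for the representation of a Weyl group on each rational cohomology group of its real Coxeter toric variety, extending Henderson's formula from type A to all root systems. We show that all torsion in the integral homology has order $2$, and that the homology modulo torsion is spanned by products of circles. This leads to a description of the integral cohomology ring, with its Weyl group action, in every type. In type A we deduce a presentation of the rational cohomology ring.
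\end{abstract}
\maketitle

\section{Introduction}
Let $\Phi$ be a reduced crystallographic root system spanning a Euclidean space $V$ of dimension $r$. Write $\Pi$ for a simple system, $Q$ for the root lattice, $W$ for the Weyl group and $\varepsilon$ for its sign character. The Weyl chambers are the maximal cones of a fan, which defines a nonsingular projective toric variety $\cT_\Phi$ with character lattice $Q$ (see \cite{procesi}). Its real locus $X=\cT_\Phi(\R)$ is a compact $r$-manifold on which $W$ acts.

Henderson and Lehrer \cite{hl} found the virtual representation $\sum_k(-1)^kH^k(X,\Q)$ for all $\Phi$. The individual cohomology groups have since been studied one type at a time. Henderson \cite{henderson} determined them as representations in type A, and Cho, Choi and Kaji \cite{cck} did so in type B. In the other types the known results concern the underlying groups. The Betti numbers are given in \cite{cpp,ckp} for types B, C and D, and were obtained by computer in \cite{cck} for $F_4,E_6$ and in \cite{cyy} for $E_7,E_8$. The integral cohomology groups are known outside types $E_7$ and $E_8$, and these two cases are posed as a question in \cite{ckp}. The rational cup product was described by Choi and Yoon \cite{cy} in type A and by Yoon \cite{yoon} in type B.

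Here we treat all types together. For a set $K$ of roots, let $V_K$ be its span, $W_K$ the group generated by its reflections, and $\lambda_K$ the sum of its elements. For $J\subseteq\Pi$, define the \emph{length} of an element of $\Z J/2\Z J$ to be the least number of roots of $\Phi\cap V_J$ whose sum represents it. Let $\pi_{J,k}$ be the permutation representation of $W_J$ on the elements of length $k$, and let $R(W)$ be the Grothendieck ring of $\Q W$-modules. Our main formula is proved in Section 3, without using the classification of root systems.

\begin{thm}\label{mainthm}
For every root system $\Phi$, the following holds in $R(W)[t]$:
\[
\sum_k H^k(X,\Q)\,(-t)^k
=\varepsilon\sum_{J\subseteq\Pi}(-1)^{|J|}\sum_k\Ind_{W_J}^W(\pi_{J,k})\,t^k .
\]
\end{thm}
\noindent
The case $t=1$ is the main theorem of \cite{hl}. In type $A_{n-1}$, the elements of length $k$ in $Q/2Q$ correspond to the $2k$-element subsets of $[n]=\{1,\dots,n\}$, and summing over $n$ gives \cite[Theorem 1.1]{henderson}.

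The proof also expresses each $H^k(X,\Q)$ as a sum of a few genuine representations. If $M$ is a simple system of a subsystem of $\Phi$ and $J\subseteq M$, put
\[
\rho(J,M)=\sum_{J\subseteq K\subseteq M}(-1)^{|K\setminus J|}\Ind_{W_K}^{W_M}(\varepsilon).
\]
Solomon \cite{solomon} showed that this is a representation of $W_M$, whose dimension is the number of elements of $W_M$ with descent set $J$.

\begin{thm}\label{posthm}
If $\Phi$ is irreducible and $k\geq1$, then
\[
H^k(X,\Q)\cong\bigoplus_{(J,M)}\Ind_{W_M}^W\rho(J,M),
\]
where $(J,M)$ runs over the pairs with $|J|=k$ listed for $\Phi$ in Table \ref{classicaltable} or Table \ref{exceptionaltable}.
\end{thm}
\noindent
For instance, $H^4(\cT_{E_8}(\R),\Q)$ is induced from the $S_8$-module $H^4(\cT_{A_7}(\R),\Q)$. This accounts for the Betti number $23932800=17280\cdot1385$ of \cite{cyy}.

In Section 4 we turn to integer coefficients. Each cubical face $F$ of the $W$-permutohedron gives a submanifold $T_F\cong\Pp^1(\R)^{\dim F}$ of $X$. We define a graded ring $\cB$ of \emph{balanced weights}, which are integer-valued functions on the oriented cubical faces satisfying explicit linear conditions.

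\begin{thm}\label{ringthm}
For every root system $\Phi$, the following hold.
\begin{enumerate}
\item The torsion subgroup of $H_*(X,\Z)$ is killed by $2$, and the quotient by it is generated by the classes $[T_F]$.
\item Evaluation on these classes is a $W$-equivariant isomorphism of graded rings from $H^*(X,\Z)/\textup{torsion}$ to $\cB$.
\item Together with reduction modulo $2$, it identifies $H^*(X,\Z)$, as a graded ring with $W$-action, with
\[
\{(f,u)\in\cB\times H^*(X,\F_2)\mid \Sq^1u=0,\ \langle u,[T_F]\rangle\equiv f(F)\text{ for all }F\}.
\]
\end{enumerate}
\end{thm}
\noindent
Part (1) settles the question of \cite{ckp}. The mod $2$ data in part (3) have a classical combinatorial description, recalled in Remark \ref{mod2rmk}. For comparison, Franz \cite{franz} gives a cochain algebra whose cohomology is the cohomology ring of an arbitrary smooth real toric variety.

Henderson showed that the rational cohomology ring in type $A_{n-1}$ is not generated in degree $1$ when $n\geq4$, and asked for a presentation. Theorem \ref{ringthm} yields one. We do not give generators and relations in the other types.

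\begin{cor}\label{prescor}
The graded-commutative algebra $H^*(\cT_{A_{n-1}}(\R),\Q)$ has a presentation with one space of generators $P_I$, in degree $|I|/2$, for each nonempty $I\subseteq[n]$ of even size, and with relations
\[
P_I\,P_{I'}=0\quad\text{whenever }I\cap I'\neq\emptyset.
\]
If $|I|=2k$, then $\dim P_I$ is the coefficient of $\frac{x^{2k-1}}{(2k-1)!}$ in $\tan(x)$.
\end{cor}

\section{The permutohedron model}
A \emph{flat} will mean a subspace of $V$ spanned by roots. By \cite[VI.1.7, Proposition 24]{bourbaki}, every flat $U$ is $W$-conjugate to $V_J$ for some $J\subseteq\Pi$. Hence $Q\cap U$ is the root lattice of $\Phi\cap U$, and it is a direct summand of $Q$.

We regard $\omega\in Q/2Q$ as a subset of $Q$, and say that $U$ \emph{supports} $\omega$ if $\omega\cap U\neq\emptyset$. In that case $\omega\cap U$ is a coset of $2(Q\cap U)$, and we let $\ell_U(\omega)$ be the least number of roots in $U$ whose sum lies in $\omega$. A flat is \emph{$\omega$-minimal} if it is minimal under inclusion among the flats supporting $\omega$.

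\begin{prop}\label{minprop}
Let $U$ be a flat supporting $\omega$.
\begin{enumerate}
\item $\ell_U(\omega)$ is the least dimension of an $\omega$-minimal flat contained in $U$.
\item If $U$ is $\omega$-minimal, then $\Phi\cap U=\{\pm\beta_1,\dots,\pm\beta_k\}$, where the $\beta_i$ are pairwise orthogonal and $\beta_1+\dots+\beta_k\in\omega$.
\end{enumerate}
\end{prop}
\begin{proof}
A sum of $m$ roots lies in the flat they span, which has dimension at most $m$. Conversely, if a flat of dimension $m$ supports $\omega$, then $\omega$ contains a sum of some of its $m$ simple roots. This proves (1). In (2), let $\beta_1,\dots,\beta_k$ be simple roots for $\Phi\cap U$. By minimality all of them occur in this sum. If two were not orthogonal, their sum would be a root, giving $\ell_U(\omega)<k$ contrary to (1).
\end{proof}

Let $P$ be the $W$-permutohedron, that is, the convex hull of the orbit of a regular element of $Q$. Its faces correspond to the cosets $wW_J$ with $J\subseteq\Pi$, and the face $F$ labelled by $wW_J$ is parallel to the flat $V_F=wV_J$. The edge directions at any vertex form a simple system. We say that $F$ supports $\omega$ if $V_F$ does, and write $\ell_F$ for $\ell_{V_F}$.

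Put $G_F=\Hom(Q\cap V_F,\{\pm1\})$. The moment map identifies the nonnegative part of $X$ with $P$, equivariantly for $W$. The whole of $X$ is then the quotient of $P\times G_P$ in which $(p,g)\sim(p,g')$ if $p$ lies in a face $F$ such that $g$ and $g'$ have the same restriction in $G_F$ (see \cite[Sections 4.1, 4.2]{fulton}). So $X$ has a $W$-stable cell decomposition with one cell $(F,g)$ for each face $F$ and each $g\in G_F$. Let $(C,\partial)$ be its integral chain complex.

For an oriented face $F$ supporting $\omega$, define
\[
F_\omega=\sum_{g\in G_F}g(\omega\cap V_F)\,(F,g)\in C.
\]
If $F'$ is a facet of $F$, the restriction $G_F\to G_{F'}$ is surjective with kernel of order $2$. This kernel is trivial on $\omega\cap V_F$ exactly when $F'$ supports $\omega$. Hence
\begin{equation}\label{deqn}
\partial F_\omega=2\,dF_\omega,\quad\text{where}\quad dF_\omega=\sum_{F'}F'_\omega ,
\end{equation}
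the sum being over the facets of $F$ which support $\omega$, with the boundary orientation. Let $C(\omega)$ be the span of the $F_\omega$, with differential $d$, and let $\Lambda=\bigoplus_\omega C(\omega)$. Then $2^rC\subseteq\Lambda\subseteq C$ by orthogonality of characters, and $w\in W$ sends $F_\omega$ to $(wF)_{w\omega}$. In particular, there is an isomorphism of $\Q W$-modules
\begin{equation}\label{decompeqn}
H_k(X,\Q)\cong\bigoplus_{\omega\in Q/2Q}H_k(C(\omega))\otimes\Q .
\end{equation}
This is a form of the decomposition of Suciu--Trevisan and Choi--Park \cite{st,cp}, which was made equivariant in \cite{cck}. The following integral refinement is a variant of a result of Cai and Choi \cite{caichoi}.

\begin{prop}\label{cycleprop}
Every cycle in $(C,\partial)$ is homologous to a cycle in $\Lambda$.
\end{prop}
\begin{proof}
Number the vertices $v_1,v_2,\dots$ of $P$ in increasing order of a generic linear function. Let $C^{(i)}$ and $\Lambda^{(i)}$ be the parts of $C$ and $\Lambda$ belonging to faces whose highest vertex is among $v_1,\dots,v_i$. The faces with highest vertex $v_i$ correspond to the subsets of the set of, say, $m$ edges descending from $v_i$. For such a face $F$, the group $G_F$ is a product of groups $\{1,g\}$, one for each edge in the subset. Thus $(C^{(i)}/C^{(i-1)},\partial)$ and $(\Lambda^{(i)}/\Lambda^{(i-1)},d)$ are the $m$th tensor powers of the complexes
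\[
\Z\{1,g\}\to\Z\qquad\text{and}\qquad\Z\{1+g,1-g\}\to\Z,
\]
whose maps are the augmentation and half the augmentation respectively. Both tensor powers have infinite cyclic homology, generated by the same element $c=(1-g)^{\otimes m}\in\Lambda^{(i)}$.

We prove by induction on $i$ that any $z\in C^{(i)}$ with $\partial z\in2\Lambda$ lies in $\Lambda+\partial C$. Write $\partial z=2y$. Then $y\in\Lambda^{(i)}$ and $dy=0$, so $y\equiv dx+ac$ modulo $\Lambda^{(i-1)}$ for some $x\in\Lambda^{(i)}$ and $a\in\Z$. Now $\partial(z-x)\equiv2ac$ modulo $C^{(i-1)}$, which forces $a=0$. Therefore $z-x=bc+\partial u+z'$ with $b\in\Z$, $u\in C^{(i)}$ and $z'\in C^{(i-1)}$. By \eqref{deqn} we have $\partial z'\in2\Lambda$, so the induction hypothesis applies to $z'$.
\end{proof}

The number $\ell_F(\omega)$ cannot decrease when $F$ is replaced by a facet supporting $\omega$. So the $F_\omega$ with $\ell_F(\omega)\geq k$ span a subcomplex $C(\omega,{\geq}k)$, and we set
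\[
C(\omega,k)=C(\omega,{\geq}k)/C(\omega,{\geq}k+1).
\]
Since $\ell_F(\omega)\leq\dim F$, the complex $C(\omega,{\geq}k)$ vanishes in degrees less than $k$.

\section{Subspace arrangements and the proof of Theorem \ref{mainthm}}
All our theorems depend on the following statement.

\begin{prop}\label{keyprop}
The homology of $C(\omega,k)$ is free abelian and is concentrated in degree $k$.
\end{prop}

If $\Phi=\Phi_1\sqcup\Phi_2$ is reducible, then $P$ is a product and length is additive, so
\[
C(\omega,k)=\bigoplus_{k_1+k_2=k}C(\omega_1,k_1)\otimes C(\omega_2,k_2).
\]
By the K\"unneth formula we may therefore assume, until Proposition \ref{keyprop} is proved, that $\Phi$ is irreducible. Fix $\omega\in Q/2Q$ and let $W_\omega$ be its stabilizer in $W$.

Let $L_k\subseteq V$ be the union of the subspaces $U^\perp$, where $U$ runs over the $\omega$-minimal flats of dimension at most $k$. If $x$ lies in the relatively open normal cone of a face $F$, the roots orthogonal to $x$ are those in $V_F$. By Proposition \ref{minprop}(1), $L_k\setminus L_{k-1}$ is thus the union of these cones over the faces $F$ which support $\omega$ and have $\ell_F(\omega)=k$. An orientation of a face is a coorientation of its normal cone, and the boundary of faces corresponds to the coboundary of cones. Writing $\cH_i(Z)=H_c^{r-i}(Z,\Z)\otimes\varepsilon$, we obtain an isomorphism of $W_\omega$-modules
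\begin{equation}\label{dualeqn}
H_i(C(\omega,k))\cong\cH_i(L_k\setminus L_{k-1}).
\end{equation}
We will compute the right-hand side using a coarser fan, namely that of the root subsystem
\[
\Phi_\omega=\{\alpha\in\Phi\mid\langle\lambda,\alpha^\vee\rangle\text{ is even for }\lambda\in\omega\}.
\]
Let $\Pi_\omega$ be a simple system for $\Phi_\omega$. Call $\lambda\in Q$ \emph{reduced} if $\langle\lambda,\alpha^\vee\rangle\leq2$ for all $\alpha\in\Phi$. Let $\theta$ be the root such that $\theta^\vee$ is the highest coroot, and put $\alpha_0=-\theta$. We need some standard consequences of the theory of alcoves.

\begin{prop}\label{alcoveprop}
The group $W_\omega$ is the Weyl group of $\Phi_\omega$, and the reduced elements of $\omega$ form a single $W_\omega$-orbit. At most two subsets $J\subseteq\Pi_\omega$ satisfy $\lambda_J\in\omega$.
\end{prop}
\begin{proof}
The affine Weyl group $Q\rtimes W$ is generated by the reflections in the hyperplanes $\langle x,\alpha^\vee\rangle=m$, for $\alpha\in\Phi$ and $m\in\Z$. By \cite[Section 4.8]{humphreys}, each of its orbits meets the closed alcove
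\[
A=\{x\mid\langle x,\alpha^\vee\rangle\geq0\text{ for }\alpha\in\Pi,\ \langle x,\theta^\vee\rangle\leq1\}
\]
exactly once, and the stabilizer of a point of $A$ is generated by the reflections in the walls of $A$ through it. An element $\lambda$ is reduced exactly when $\lambda/2\in WA$. It follows that $\omega$ has a reduced element and that any two are conjugate by some $w\in W$, which necessarily fixes $\omega$.

After conjugating $\omega$, we may take $\lambda\in\omega$ with $\lambda/2\in A$. Then $W_\omega$ is the image in $W$ of the stabilizer of $\lambda/2$, and the reflecting hyperplanes through $\lambda/2$ correspond to the roots in $\Phi_\omega$. So $W_\omega$ is the Weyl group of $\Phi_\omega$, and up to $W_\omega$-conjugacy
\begin{equation}\label{simpleeqn}
\Pi_\omega=\{\alpha\in\Pi\cup\{\alpha_0\}\mid\text{the wall of $A$ labelled by $\alpha$ contains }\lambda/2\}.
\end{equation}
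Finally, the natural map $\F_2^{\Pi\cup\{\alpha_0\}}\to Q/2Q$ is surjective, so its fibres have two elements.
\end{proof}

Let $\cJ$ be the set of inclusion-minimal subsets $J\subseteq\Pi_\omega$ with $\lambda_J\in\omega$.

\begin{prop}\label{flatprop}
Every $\omega$-minimal flat is spanned by roots of $\Phi_\omega$. If such a flat lies in $V_K$ with $K\subseteq\Pi_\omega$, then it is $W_K$-conjugate to $V_J$ for some $J\in\cJ$ with $J\subseteq K$. Conversely, $V_J$ is $\omega$-minimal for each $J\in\cJ$.
\end{prop}
\begin{proof}
In the notation of Proposition \ref{minprop}(2) we have $\langle\beta_1+\dots+\beta_k,\beta_i^\vee\rangle=2$, so $\beta_i\in\Phi_\omega$. An $\omega$-minimal flat in $V_K$ is thus a flat of the root system $\Phi_\omega\cap V_K$, and is $W_K$-conjugate to $V_J$ for some $J\subseteq K$. As $W_K$ fixes $\omega$, the flat $V_J$ is $\omega$-minimal. Proposition \ref{minprop}(2) gives $\lambda_J\in\omega$, and minimality gives $J\in\cJ$. Conversely, if $J\in\cJ$ then $V_J$ contains an $\omega$-minimal flat. By the case $K=J$ of what we have just proved, this flat is $V_J$ itself.
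\end{proof}

In particular $\cJ$ has one or two members. The next result is the crux: it says that the subspaces $U^\perp$ of one orbit meet those of the other in codimension one.

\begin{prop}\label{adjprop}
If $\cJ$ has two members, they can be labelled $J,J'$ so that $|J\setminus J'|=1$.
\end{prop}
\begin{proof}
The reflection in $\alpha\in\Pi_\omega$ changes any element of $\omega$ by an even multiple of $\alpha$. Since $\lambda_J-\lambda_{J'}\notin2\Z\Pi_\omega$, the vectors $\lambda_J$ and $\lambda_{J'}$ are not $W_\omega$-conjugate. By Proposition \ref{alcoveprop} one of them, say $\lambda_{J'}$, is not reduced.

Choose $\gamma\in\Phi$ with $\langle\lambda_{J'},\gamma^\vee\rangle\geq3$. The elements of $J'$ are pairwise orthogonal and $\Phi\cap V_{J'}=\pm J'$, so $\gamma\notin V_{J'}$. Bessel's inequality is therefore strict, and gives
\begin{equation}\label{besseleqn}
3\leq\sum_{\beta\in J'}\langle\beta,\gamma^\vee\rangle
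\leq\sum_{\beta\in J'}\langle\beta,\gamma^\vee\rangle\langle\gamma,\beta^\vee\rangle<4.
\end{equation}
The middle inequality holds term by term, and both sums must equal $3$. So if $B$ is the set of $\beta\in J'$ not orthogonal to $\gamma$, then $\langle\gamma,\beta^\vee\rangle=1$ for all $\beta\in B$, and $\langle\lambda_B,\gamma^\vee\rangle=3$. Reflecting $\gamma$ in all the elements of $B$ gives the root $\gamma-\lambda_B$. Hence
\[
\delta=-s_\gamma(\gamma-\lambda_B)=\lambda_B-2\gamma
\]
is a root, and it is orthogonal to $J'\setminus B$. Put
\[
\mu=\lambda_{J'}-2\gamma=\lambda_{J'\setminus B}+\delta\in\omega .
\]
Then $\langle\mu,\delta^\vee\rangle=2$, so $\delta\in\Phi_\omega$. Also $|\mu|^2=|\lambda_{J'}|^2-2|\gamma|^2<|\lambda_{J'}|^2$.

The flat $U=V_{J'}+\R\delta$ is spanned by roots of $\Phi_\omega$, so it is $W_\omega$-conjugate to $V_K$ for some $K\subseteq\Pi_\omega$ with $|K|=|J'|+1$. Suppose that $K$ does not contain both $J$ and $J'$. Then by Proposition \ref{flatprop} all the $\omega$-minimal flats in $U$ are $W_\omega$-conjugate to each other, and hence to $V_{J'}$. The flat spanned by $(J'\setminus B)\cup\{\delta\}$ lies in $U$, contains $\mu$, and has dimension at most $|J'|$. It must therefore equal $vV_{J'}$ for some $v\in W_\omega$. Thus
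\[
v^{-1}\mu\in\omega\cap V_{J'}=\lambda_{J'}+2\Z J'.
\]
By orthogonality, no element of this coset is shorter than $\lambda_{J'}$, a contradiction. So $J\cup J'\subseteq K$, giving $|J\setminus J'|\leq1$. Equality holds because $J\not\subseteq J'$.
\end{proof}

We now attach one or two \emph{pairs} to $\omega$. If $\cJ=\{J\}$, the only pair is $(J,\Pi_\omega)$. If $\cJ=\{J,J'\}$ with $J\setminus J'=\{\eta\}$, the pairs are $(J,\Pi_\omega)$ and $(J',\Pi_\omega\setminus\{\eta\})$. In the second case $|J|\leq|J'|$, because $J'\not\subseteq J$.

For $K\subseteq\Pi_\omega$, let $\Omega_K$ be the cone of points of $V$ which are orthogonal to $K$ and pair positively with $\Pi_\omega\setminus K$. The cones $u\Omega_K$, for $u\in W_\omega/W_K$, partition $V$. For $J\subseteq M\subseteq\Pi_\omega$, let $Z(J,M)$ be the union of the $u\Omega_K$ with $J\subseteq K\subseteq M$. The next calculation uses the descent basis of the group ring, as in \cite{solomon} and \cite[Chapter 15]{davis}.

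\begin{prop}\label{intervalprop}
The group $\cH_i(Z(J,M))$ is zero unless $i=|J|$. In that degree it is free abelian, and affords the representation $\Ind_{W_M}^{W_\omega}\rho(J,M)$.
\end{prop}
\begin{proof}
Put $a_K=\sum_{v\in W_K}\varepsilon(v)v$. Order $\Pi_\omega$, coorient $\Omega_K$ by the ordered set $K$, and identify its translate $u\Omega_K$ with $ua_K$. The cellular complex computing $\cH_*(Z(J,M))$ becomes
\[
\bigoplus_{J\subseteq K\subseteq M}\Z[W_\omega]a_K,
\]
with the $K$-summand in degree $|K|$. Its differential is the alternating sum of the inclusions $\Z[W_\omega]a_K\subseteq\Z[W_\omega]a_{K\setminus\{\beta\}}$ for $\beta\in K\setminus J$.

For $u\in W_\omega$, let $D(u)$ be the set of $\beta\in\Pi_\omega$ such that $u\beta$ is negative relative to $\Pi_\omega$, and put $b_u=ua_{D(u)}$. The element $u$ is the longest in $uW_K$ exactly when $K\subseteq D(u)$, so the $ua_K$ for such $u$ form a basis of $\Z[W_\omega]a_K$. The corresponding $b_u$ lie in $\Z[W_\omega]a_K$, and $b_u-u$ is a combination of elements shorter than $u$. By unitriangularity these $b_u$ also form a basis.

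The complex is therefore a direct sum of subcomplexes indexed by the $u$ with $J\subseteq D(u)$. The one indexed by $u$ is a shift of the augmented chain complex of the simplex with vertex set $(D(u)\cap M)\setminus J$. It is acyclic if this set is nonempty, and otherwise it is a copy of $\Z$ in degree $|J|$. The representation is now given by the Hopf trace formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{keyprop}]
The roots of $\Phi_\omega$ orthogonal to a point of $\Omega_K$ are those in $V_K$. By Proposition \ref{flatprop}, such a point lies in $L_k$ exactly when $K$ contains a member of $\cJ$ of size at most $k$. When $\cJ=\{J,J'\}$, the sets $K$ containing $J'$ but not $J$ are those with $J'\subseteq K\subseteq\Pi_\omega\setminus\{\eta\}$. Since $|J|\leq|J'|$, it follows that in all cases
\begin{equation}\label{strataeqn}
L_k\setminus L_{k-1}=\bigsqcup Z(J,M),
\end{equation}
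the union being over the pairs $(J,M)$ of $\omega$ with $|J|=k$. If there are two pieces, the first is closed and the second is open. Now apply \eqref{dualeqn}, Proposition \ref{intervalprop} and the long exact sequence for cohomology with compact supports.
\end{proof}

\begin{rmk}
Pairings of sums of orthogonal simple roots with coroots, as in \eqref{besseleqn}, also arise in Panyushev's study \cite{panyushev} of spherical nilpotent orbits, which are the orbits of height at most $3$.
\end{rmk}

From here on $\Phi$ is again arbitrary.

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{keyprop}, the quotient $C(\omega)/C(\omega,{\geq}k)$ has no homology in degrees $\geq k$. Moreover $C(\omega,{\geq}k+1)$ vanishes in degrees $\leq k$. So the natural maps are isomorphisms
\begin{equation}\label{gradedeqn}
H_k(C(\omega))\xleftarrow{\ \sim\ }H_k(C(\omega,{\geq}k))\xrightarrow{\ \sim\ }H_k(C(\omega,k)).
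\end{equation}
By \eqref{decompeqn}, the complex of $\Q W$-modules $\bigoplus_\omega C(\omega,k)\otimes\Q$ therefore has homology $H_k(X,\Q)$ in degree $k$ and none elsewhere. The face labelled by $W_J$ has stabilizer $W_J$, which acts on its orientation by $\varepsilon$. So the degree-$i$ term of this complex is
\[
\bigoplus_{J\subseteq\Pi,\ |J|=i}\Ind_{W_J}^W(\varepsilon\otimes\pi_{J,k}).
\]
The theorem follows from the Hopf trace formula, because $\Q W$-modules are self-dual.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{c|l|l|l}
\Phi&J&M&\text{range}\\\hline
A_{n-1}&I_m&A_{2m-1}\times A_{n-2m-1}&0\leq2m\leq n\\\hline
B_n&I_m&B_{2m}\times B_{n-2m}&0\leq2m\leq n\\
&I_m\cup\{e_{2m+1}\}&B_{2m+1}\times B_{n-2m-1}&0\leq2m\leq n-1\\\hline
C_n&I_m&D_{2m}\times C_{n-2m}&0\leq2m\leq n\\
&I_m\cup\{2e_n\}&A_{2m-1}\times C_{n-2m}&0\leq2m\leq n-1\\\hline
D_n&I_m&D_{2m}\times D_{n-2m}&0\leq2m\leq n\\
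&I_m\cup\{e_{n-1}-e_n,\,e_{n-1}+e_n\}&A_{2m-1}\times D_{n-2m}&0\leq2m\leq n-2\\
&I_m\cup\{e_{n-1}+e_n\}&D_n&2m=n-2
\end{array}
\]
\caption{Classical types. Here $I_m=\{e_1-e_2,e_3-e_4,\dots,e_{2m-1}-e_{2m}\}$, and $M$ is the standard simple system of the type shown, with the first factor on the initial coordinates and the second on the rest. The systems $A_{-1},A_0,B_0,C_0,D_0,D_1$ are empty.}
\label{classicaltable}
\end{table}

\begin{table}[ht]
\[
\begin{array}{c|c|l|l|l|r}
\Phi&\lambda&J&\text{nodes not in }M&\text{type of }M&[W:W_M]\cdot\dim\rho\\\hline
G_2&\varpi_1&0&1&A_1\times A_1&3\cdot1\\
&&2&0,1&A_1&6\cdot1\\\hline
F_4&\varpi_4&0&4&A_1\times B_3&12\cdot1\\
&&1,3&0,4&B_3&24\cdot11\\
&\varpi_1&2&1&C_4&3\cdot15\\\hline
E_6&\varpi_2&0&2&A_1\times A_5&36\cdot1\\
&&1,4,6&0,2&A_5&72\cdot61\\
&\varpi_1+\varpi_6&3,5&1,6&D_5&27\cdot49\\\hline
E_7&\varpi_1&0&1&A_1\times D_6&63\cdot1\\
&&3,5,7&0,1&D_6&126\cdot811\\
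&\varpi_6&2,5&6&D_6\times A_1&63\cdot129\\
&&0,2,3,7&5,6&A_5\times A_1&2016\cdot61\\
&2\varpi_7&0,2,3&7&E_7&1\cdot28855\\\hline
E_8&\varpi_8&0&8&A_1\times E_7&120\cdot1\\
&&2,5,7&0,8&E_7&240\cdot28855\\
&\varpi_1&2,3&1&D_8&135\cdot769\\
&&0,3,5,7&1,2&A_7&17280\cdot1385
\end{array}
\]
\caption{Exceptional types. The sets $J$ and $M$ are subsets of $\{\alpha_0,\alpha_1,\dots,\alpha_r\}$, with simple roots and fundamental weights $\varpi_i$ numbered as in \cite{bourbaki}. The pair $(\emptyset,\Pi)$ for $\lambda=0$ is omitted.}
\label{exceptionaltable}
\end{table}

\begin{proof}[Proof of Theorem \ref{posthm}]
By \eqref{decompeqn}, \eqref{dualeqn}, \eqref{strataeqn}, \eqref{gradedeqn} and Proposition \ref{intervalprop}, the formula holds with $(J,M)$ running over the pairs of one $\omega$ from each $W$-orbit. It remains to list these pairs up to conjugacy. By Proposition \ref{alcoveprop}, the orbits correspond to the dominant $\lambda\in Q$ with $\langle\lambda,\theta^\vee\rangle\leq2$.

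In the classical types, the reduced vectors are the elements of $Q$ with all coordinates in $\{0,\pm1\}$, together with the $\pm2e_i$ in types C and D. In types A and B, each orbit therefore contains the class of $\lambda_J$ for exactly one $J$ in Table \ref{classicaltable}. For that class $M=\Pi_\omega$ is independent modulo $2Q$, so there is just one pair.

In types C and D, the class of $\lambda_{I_m}$ gives the first row. If $m\geq1$ and $m$ is in the range of the second row, then $\cJ$ has a second member. It is obtained from $I_m$ by replacing $e_{2m-1}-e_{2m}$ with $e_{2m-1}+e_{2m}$, and adjoining $2e_n$ in type C or $e_{n-1}\pm e_n$ in type D. Changing the sign of $e_{2m}$, and also that of $e_n$ in type D, turns the resulting pair into the second row. The remaining classes are $W$-fixed, and give the case $m=0$ of the second row and the last row for $D_n$.

In the exceptional types, the nonzero $\lambda$ are those in Table \ref{exceptionaltable}, and $\Pi_\omega$ is given by \eqref{simpleeqn}. One subset of $\Pi\cup\{\alpha_0\}$ with sum in $\omega$ consists of the simple roots having odd coefficient in $\lambda$. The other is its symmetric difference with the nonempty subset whose sum lies in $2Q$. For $G_2,F_4,E_6,E_7,E_8$ this last subset is, respectively,
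\[
\{0,2\},\quad\{0,1,3\},\quad\{0,1,4,6\},\quad\{0,3,5,7\},\quad\{0,2,5,7\}.
\]
Reading the coefficients of $\lambda$ from the plates of \cite{bourbaki}, and keeping the subsets contained in $\Pi_\omega$, gives the table.
\end{proof}

\begin{rmk}
The last column of Table \ref{exceptionaltable} follows from the definition of $\rho(J,M)$. Its entries add up to the Betti numbers found by computer in \cite{cck,cyy}.
\end{rmk}

\section{The cohomology ring}
Call a $k$-dimensional face $F$ of $P$ a \emph{$k$-cube} if $\Phi\cap V_F=\{\pm\beta_1,\dots,\pm\beta_k\}$ with the $\beta_i$ pairwise orthogonal, and let $\omega_F$ be the class of $\beta_1+\dots+\beta_k$. The part of $X$ lying over $F$ is $T_F\cong\Pp^1(\R)^k$. An orientation of $F$ determines the fundamental cycle $F_{\omega_F}$ of $T_F$, whose class we denote by $[T_F]$.

The following definition is modelled on the Minkowski weights of Fulton and Sturmfels \cite{fs}. A \emph{balanced weight} of degree $k$ is an integer-valued function $f$ on the oriented $k$-cubes, changing sign with the orientation, such that
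\begin{equation}\label{balanceeqn}
\sum_{F\subset E,\ \omega_F=\omega}f(F)=0
\end{equation}
whenever $E$ is a $(k+1)$-dimensional face supporting $\omega$ with $\ell_E(\omega)=k$. The sum is over $k$-cubes, with the boundary orientation from $E$. Let $\cB^k$ be the group of these weights, and put $\cB=\bigoplus_k\cB^k$.

Taking $E$ to be a cube in \eqref{balanceeqn} shows that $f$ has the same value on parallel, equally oriented faces of a cube. Let $F$ be a $k$-cube oriented by $(\beta_1,\dots,\beta_k)$. For $I\subseteq[k]$, let $F_I$ be any face of $F$ with edge directions $(\beta_i)_{i\in I}$, oriented by this sequence. Let $\sgn(I)$ be the sign of the shuffle which lists $I$ before $[k]\setminus I$. For $f\in\cB^p$ and $f'\in\cB^{k-p}$, define
\begin{equation}\label{producteqn}
(ff')(F)=\sum_{I\subseteq[k],\ |I|=p}\sgn(I)\,f(F_I)\,f'(F_{[k]\setminus I}).
\end{equation}
The next proof shows in particular that $ff'$ is balanced.

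\begin{proof}[Proof of Theorem \ref{ringthm}]
By Proposition \ref{minprop}, the lowest term of $C(\omega,k)$, in degree $k$, has as basis the $k$-cubes $F$ with $\omega_F=\omega$. The next term has as basis the faces $E$ occurring in \eqref{balanceeqn}. So by \eqref{gradedeqn}, the group $H_k(\Lambda,d)$ is generated by the cycles $F_{\omega_F}$, with defining relations given by the sums in \eqref{balanceeqn}. It is free abelian by Proposition \ref{keyprop}.

Let $Z_k$ be the group of $k$-cycles in $\Lambda$, which is the same for $d$ as for $\partial$. By Proposition \ref{cycleprop}, $H_k(X,\Z)=Z_k/(Z_k\cap\partial C)$. If $z\in Z_k\cap\partial C$, then $2^rz\in\partial\Lambda\subseteq d\Lambda$. Since $H_k(\Lambda,d)$ is torsion-free, $z\in d\Lambda$. Together with \eqref{deqn}, this gives
\[
2\,d\Lambda_{k+1}\subseteq Z_k\cap\partial C\subseteq d\Lambda_{k+1}.
\]
Hence $H_k(X,\Z)$ surjects onto the free abelian group $H_k(\Lambda,d)$ with kernel killed by $2$, proving (1).

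By the universal coefficient theorem, evaluation on the $[T_F]$ now identifies $H^k(X,\Z)/\text{torsion}$ with $\Hom(H_k(\Lambda,d),\Z)=\cB^k$, compatibly with $W$. To evaluate a cup product on $[T_F]$, we may first restrict both factors to $T_F$. The cohomology of $T_F$ is an exterior algebra whose monomial basis is dual to the classes $[T_{F_I}]$. This yields \eqref{producteqn} and proves (2).

The map in (3) is a $W$-equivariant ring homomorphism with image in the stated set. By (1), the torsion of $H^*(X,\Z)$ is killed by $2$. A torsion class which vanishes modulo $2$ is twice a torsion class, and so is zero. This proves injectivity.

For surjectivity, let $(f,u)$ belong to the stated set. The integral Bockstein of $u$ is a torsion class with reduction $\Sq^1u=0$, so it vanishes. Thus $u$ is the reduction of an integral class $c$. The weight of $c$ is congruent to $f$ modulo $2$, so it equals $f-2f'$ for some balanced weight $f'$. By (2), $f'$ is the weight of a class $c'$, and then $c+2c'$ maps to $(f,u)$.
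\end{proof}

\begin{rmk}\label{mod2rmk}
By \cite[Theorem 4.14]{dj}, the commutative $\F_2$-algebra $H^*(X,\F_2)$ has a generator $x_D$ of degree $1$ for each facet $D$ of $P$. Its relations are the monomials $x_{D_1}\cdots x_{D_m}$ with $D_1\cap\dots\cap D_m=\emptyset$, and the sums $\sum_D\langle\alpha,\nu_D\rangle x_D$ for $\alpha\in\Pi$, where $\nu_D\in\Hom(Q,\Z)$ is the primitive normal of $D$. The group $W$ permutes the generators, and $\Sq^1$ is the derivation sending $x_D$ to $x_D^2$. For $u$ of degree $\dim F$, the value $\langle u,[T_F]\rangle$ is the element $u\prod_{D\supseteq F}x_D$ of $H^r(X,\F_2)=\F_2$. So the ring in Theorem \ref{ringthm}(3) is defined entirely in terms of $\Phi$.
\end{rmk}

\begin{exam}
Let $b_i=\dim H^i(X,\Q)$, and let $h_i=\dim H^i(X,\F_2)$, which is the number of elements of $W$ with $i$ descents. Theorem \ref{ringthm}(1) and the universal coefficient theorem give
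\[
H_k(X,\Z)\cong\Z^{b_k}\oplus(\Z/2\Z)^{c_k},\qquad c_k=\sum_{i\leq k}(-1)^{k-i}(h_i-b_i).
\]
In type $E_8$, using the values of $h_i$ recorded in \cite{cck}, the numbers $c_1,\dots,c_7$ are
\[
881632,\ 27350901,\ 134746723,\ 141568227,\ 27454597,\ 881751,\ 1.
\]
\end{exam}

We finish in type $A_{n-1}$. Let $\fg$ be the graded Lie superalgebra over $\Q$ with odd generators $x_{ab}=-x_{ba}$ of degree $1$, for $a\neq b$ in $[n]$, and relations
\begin{equation}\label{lieeqn}
[x_{ab},x_{cd}]-[x_{ac},x_{bd}]+[x_{ad},x_{bc}]=0\qquad(a,b,c,d\text{ distinct}).
\end{equation}
Give $x_{ab}$ the multidegree $e_a+e_b$. For $I\subseteq[n]$, let $\fg_I$ be the component of $\fg$ of multidegree $\sum_{a\in I}e_a$. We call multidegrees of this form \emph{squarefree}.

\begin{proof}[Proof of Corollary \ref{prescor}]
The faces of $P$ are the ordered set partitions of $[n]$, and the cubes are those whose blocks have size at most $2$. Suppose that a cube has two-element blocks $\{a_1,b_1\},\dots,\{a_k,b_k\}$ in this order, and is oriented by $(e_{a_1}-e_{b_1},\dots,e_{a_k}-e_{b_k})$. We assign to it the word $x_{a_1b_1}\cdots x_{a_kb_k}$.

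A class $\omega$ corresponds to a subset $I\subseteq[n]$ of even size. A face $E$ supports $\omega$ when each of its blocks meets $I$ in an even number of elements, and then $\ell_E(\omega)=|I|/2$. So the faces $E$ in \eqref{balanceeqn} have one block $B$ for which $(|B|,|B\cap I|)$ is $(2,0)$, $(3,2)$ or $(4,4)$, while for all other blocks it is $(1,0)$ or $(2,2)$.

In the first two cases, the relation identifies two opposite facets of $E$, moving a singleton past an adjacent block. These relations say exactly that $[T_F]$ depends only on the word of $F$. In the third case there are six facets. They are permuted transitively by the symmetric group of $B$, which acts on the orientation of $E$ by the sign. The relation is therefore the antisymmetrization of two adjacent letters $x_{ab}x_{cd}$ in their four indices, which is \eqref{lieeqn}. (This presentation of the rational homology is that of \cite[Section 3]{cy}.)

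Thus $H_*(X,\Q)$ is the sum of the squarefree components of the enveloping algebra $U(\fg)$. By \eqref{producteqn}, its coproduct is that of $U(\fg)$, in which the $x_{ab}$ are primitive. By the Poincar\'e--Birkhoff--Witt theorem \cite[Appendix B, Theorem 2.3]{quillen}, symmetrization is an isomorphism of coalgebras from the graded symmetric algebra $S(\fg)$ to $U(\fg)$, and it preserves multidegrees. The dual of the squarefree part of $S(\fg)$ is the free graded-commutative algebra on the spaces $P_I=\fg_I^*$, modulo the products whose multidegree is not squarefree. This is the asserted presentation.

The dimension of $\fg_I$ depends only on $|I|$; call it $p_{|I|}$. By \cite[Corollary 1.3]{henderson}, $\dim H^k(\cT_{A_{2k-1}}(\R),\Q)$ is the coefficient of $\frac{x^{2k}}{(2k)!}$ in $\sec(x)$. The presentation and the exponential formula then give
\[
\sum_{k\geq1}p_{2k}\frac{x^{2k}}{(2k)!}=\log\sec(x),
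\]
whose derivative is $\tan(x)$.
\end{proof}

\end{document}
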